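\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Qbar}{\overline{\mathcal{Q}}}
\newcommand{\sMbar}{\overline{\mathsf{M}}}
\newcommand{\sQbar}{\overline{\mathsf{Q}}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
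\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\qbinom}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title{Motivic quasimap wall-crossing via colored markings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kannan--Song wall-crossing formula, which
compares the $\bbS_n$-equivariant Serre characteristics of the spaces of
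stable maps and of $\ve$-stable quasimaps to a Grassmannian. A base point is
treated as an ordinary marking, colored by the diagonal of its Hermite normal
form. The wall-crossing operator then amounts to adjoining one variable for
each color. The genus-zero plethysms come from a single inclusion--exclusion
over irreducible rational tails. The argument needs no weighted stable maps,
no motives of relative Quot schemes, and no summation over trees.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1 \leq r \leq N$ and let $\Gr = \Gr(r,N)$ be the Grassmannian of
$r$-dimensional subspaces of $\CC^N$. Toda's moduli stacks
$\Qbar^{\ve}_{g,n}(\Gr,d)$ of $\ve$-stable quasimaps \cite{Toda, CKM} connect
the stack $\Mbar_{g,n}(\Gr,d)$ of stable maps, which occurs for large $\ve$,
to the stack of stable quotients \cite{MOP}, which we index by $\ve = 0$.
Kannan and Song \cite{KS} determined how the class of the cohomology of these
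stacks in the Grothendieck ring of mixed Hodge structures depends on $\ve$.
The purpose of this article is to give a simpler proof of their formula.

Let $R = K_0(\mathsf{MHS}) \otimes \QQ$, where $\mathsf{MHS}$ is the category
of rational mixed Hodge structures, and let $\bbL = [\QQ(-1)]$. The
\emph{Serre characteristic} of $\calX$ is
$\e(\calX) = \sum_i (-1)^i [H^i_c(\calX;\QQ)] \in R$. When the symmetric group
$\bbS_n$ acts on $\calX$, the Frobenius characteristic of the same alternating
sum is a symmetric function $\e^{\bbS_n}(\calX)$ of degree $n$ over $R$, which
we write in terms of the power sums $p_j$. Suppressing $r$ and $N$, put
\[
\sMbar_g = \sum_{n,d} \e^{\bbS_n}(\Mbar_{g,n}(\Gr,d))\,q^d,
\qquad
\sQbar^{\ve}_g = \sum_{n,d} \e^{\bbS_n}(\Qbar^{\ve}_{g,n}(\Gr,d))\,q^d
\]
in $R[\![q,p_1,p_2,\ldots]\!]$. Restricting to smooth source curves gives
series $\sM_g$ and $\sQ^{\ve}_g$. A pair $(n,d)$ for which no stable object
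exists contributes zero.

Set $M_\ve = \lfloor 1/\ve \rfloor$ for $\ve > 0$ and $M_0 = \infty$. Let
$\B_{r,\ve}$ be the substitution which fixes $R$ and $q$ and sends
\begin{equation}\label{eqn:B}
p_j \longmapsto p_j + \sum_{k=1}^{M_\ve} \qbinom{r+k-1}{k}{\bbL^j} q^{jk}.
\end{equation}
The brackets are Gaussian binomial coefficients. They satisfy
\begin{equation}\label{eqn:qbinomial}
\sum_{k \geq 0} \qbinom{r+k-1}{k}{a} b^k = \prod_{i=0}^{r-1} \frac{1}{1-a^i b}
\end{equation}
by \cite[I.2, Example 3]{Macdonald}, so $\B_{r,0}$ sends $p_j$ to
$p_j + \prod_{i=0}^{r-1}(1-(\bbL^i q)^j)^{-1} - 1$. We write $\circ$ for
plethysm, whose definition is recalled in \S\ref{subsec:colors}.

\begin{mainthm}[Kannan--Song {\cite[Theorem A]{KS}}]\label{thm:main}
Let $g \geq 1$ and let $\ve \geq 0$ be rational. Then
\[
\B_{r,\ve}\left[\sMbar_g \circ
\left(p_1 - \frac{\partial}{\partial p_1}\frac{\sM_0}{\e(\Gr)}\right)\right]
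= \sQbar^{\ve}_g \circ
\left(p_1 - \frac{\partial}{\partial p_1}\frac{\sQ^{\ve}_0}{\e(\Gr)}\right).
\]
\end{mainthm}

\subsection{Outline of the proof}

As in \cite{KS}, both sides will be identified with the generating function of
$\ve$-stable quasimaps without rational tails. We read a symmetric function in
variables $x_1, x_2, \ldots$ as a count of objects whose markings are
unordered and colored by the $x_i$. The theorem then comes from two
bijections.
\begin{enumerate}
\item \emph{A base point is a marking with a new color.} Near a base point, a
quasimap is a map together with a triangular matrix in Hermite normal form.
The diagonal of the matrix is the color, and the other entries range over an
affine space. Adjoining these colors to the $x_i$ is the substitution
$\B_{r,\ve}$ (Proposition \ref{prop:basepoints}).
\item \emph{A rational tail is a marking with a new color.} We introduce
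further colors $y_i$ and cut off, once, the irreducible rational tails on
which none of them appears. The resulting formula involves $Y = \sum y_i$ and
the series $T$ of tails only through $Y + T$. Setting $Y = -T$ cancels every
curve that has a rational tail (Proposition \ref{prop:tails}).
\end{enumerate}

The statements of these two propositions also occur in \cite{KS}, and the
saving is in their proofs. There, the first is obtained from relative Quot
schemes over the Artin stack of prestable maps. Their motives are shown to be
independent of the vector bundle, and are computed by towers of vector bundles
over relative symmetric powers. The answer involves weighted stable maps,
whose markings can collide, and a second wall-crossing with multisymmetric
functions separates the markings again \cite[\S\S3--4]{KS}. In (1) a base
point of any length is a single marking, so collisions never arise. The second
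proposition is obtained in \cite[\S5]{KS} by attaching whole trees of rational
curves and inverting the tree recursion of \cite{GP}. In (2) the plethysm of
Theorem \ref{thm:main} appears directly, and the compactified genus-zero
spaces play no role.

\subsection{Context and related work}

The closest work is \cite{KS}, to which we owe both the theorem and the
passage through curves without rational tails. A remark at the end of
\cite[\S4]{KS} observes, as a consequence of the computation made there, that
$\B_{r,\ve}$ can be read as replacing markings by punctual Quot schemes. Step
(1) turns that reading into a direct argument. Exchanging base points and
tails for markings is also familiar from the wall-crossing of enumerative
invariants \cite{Toda, CFK, Zhou}.

Counting lattices by Hermite normal form is classical; compare \cite{Solomon}.
The cells it produces are the local form of the decompositions of Quot schemes
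of curves in \cite{Bifet, BFP, KS}. Ricolfi \cite{Ricolfi} stratifies the Quot
scheme of a fixed variety by the support of the quotient, and computes the
motives of the punctual Quot schemes of a curve.

The description of gluing by plethysm, and the use of the homogeneity of the
target to fix the image of a node, are taken from Getzler--Pandharipande
\cite{GP}. Curves with two kinds of markings, pruned of the tails that carry
only one kind, appear in work of Kannan--Serpente--Yun \cite[\S4]{KSY}, who
remove whole trees. Our substitution $Y = -T$ is the usual generating function
form of inclusion--exclusion.

\subsection{Plan of the paper}

Definitions are collected in \S\ref{sec:moduli}, and the general facts about
Serre characteristics that we use are stated in \S\ref{sec:symmetric}. Step
(1) is carried out in \S\ref{sec:basepoints}. Step (2) and the proof of
Theorem \ref{thm:main} occupy \S\ref{sec:tails}. No result of \cite{KS} is
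assumed.

\section{Moduli spaces of quasimaps}\label{sec:moduli}

\subsection{Quasimaps}

A \emph{quasimap} of degree $d$ to $\Gr$ is a marked prestable curve $C$ with
a locally free subsheaf $\calV \subset \calO_C^N$ of rank $r$ and degree $-d$,
such that $\calO_C^N/\calV$ is locally free at each node and marking. Its
\emph{base points} are the points where this quotient has torsion, and the
\emph{length} of a base point is the length of the torsion there. The
saturation of $\calV$ in $\calO_C^N$ is $f^*\calS$ for a unique morphism
$f \colon C \to \Gr$, where $\calS$ is the tautological subbundle. Thus a
quasimap is the same as a map $f$ with a subsheaf $\calV \subset f^*\calS$ of
finite colength which equals $f^*\calS$ at the nodes and markings.

For an irreducible component $E$ of $C$, let $g_E$ be its geometric genus,
$\nu_E$ its number of branches at nodes, and $n_E$ its number of markings. The
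degree $d_E = -\deg \calV|_E$ is the degree of $f|_E$ plus the total length of
the base points on $E$.

\begin{defn}\label{defn:stability}
A quasimap is \emph{$\ve$-stable} if every base point has length at most
$M_\ve$ and every component $E$ satisfies
\begin{equation}\label{eqn:stability}
(2g_E - 2 + \nu_E) + n_E + \ve\, d_E > 0.
\end{equation}
For $\ve = 0$, the inequality is required with every positive number in place
of $\ve$.
\end{defn}

These objects form separated Deligne--Mumford stacks
$\Qbar^{\ve}_{g,n}(\Gr,d)$ of finite type over $\CC$ \cite{Toda, MOP}. For
$\ve > 2$ they are exactly the stable maps.

A \emph{rational tail} is an irreducible component with $g_E = 0$ and
$\nu_E = 1$. From now on $g \geq 1$. Two rational tails of a genus-$g$ curve
are then disjoint, since otherwise their union would be the whole curve. We
write $\sMbar^{nrt}_g$ and $\sQbar^{\ve,nrt}_g$ for the generating functions
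of the open loci where the curve has no rational tail.

\begin{lem}\label{lem:stability}
A genus-$g$ quasimap without rational tails is $\ve$-stable if and only if its
base points have length at most $M_\ve$ and $f$ is a stable map once the base
points are added to the markings.
\end{lem}

\begin{proof}
Since $g \geq 1$ and there are no rational tails, $2g_E - 2 + \nu_E \geq 0$
for all $E$. So \eqref{eqn:stability} holds exactly when
$2g_E - 2 + \nu_E > 0$, or $E$ contains a marking or a base point, or $f|_E$
is nonconstant. This is the stated condition on $f$.
\end{proof}

\subsection{Stratification by Schubert cells}\label{subsec:schubert}

Let $o \in \Gr$ be the span of the first $r$ standard basis vectors. Each
Schubert cell $\Omega \subset \Gr$ has a set of pivots
$I \subset \{1,\ldots,N\}$, and every plane in $\Omega$ projects
isomorphically onto $\CC^I = \CC^r$. This has two consequences.
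\begin{enumerate}
\item[(S1)] The projection trivializes $\calS$ on an open neighborhood of
$\Omega$ in $\Gr$.
\item[(S2)] There is a morphism $\gamma \colon \Omega \to \GL_N$ with
$\gamma(P) \cdot o = P$. Its columns are the basis of $P$ given by (S1),
followed by the standard basis vectors indexed by the complement of $I$.
\end{enumerate}
At a point $z \in C$ we always use the cell containing $f(z)$. These choices
are made on the target, so all isomorphisms of quasimaps respect them. To make
them algebraic in families, we \emph{split} a moduli stack: we replace it by
the disjoint union of the preimages of the products of cells under evaluation
at the markings. Splitting is compatible with permutations of the markings and
does not change the $\CC$-points.

\section{Symmetric functions and colored markings}\label{sec:symmetric}

\subsection{Serre characteristics}

By a \emph{space} we mean a separated Deligne--Mumford stack of finite type
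over $\CC$. Its rational cohomology is that of its coarse space. The Serre
characteristic is additive over stratifications and multiplicative over
products; see \cite{PS} for the underlying Hodge theory. We use two more
standard properties.

\begin{lem}\label{lem:serre}
Let $\calZ \to \calX$ be a morphism of spaces.
\begin{enumerate}
\item If it is bijective on isomorphism classes of $\CC$-points, then
$\e(\calZ) = \e(\calX)$. The same holds for $\e^{\bbS_n}$ if the morphism is
equivariant.
\item If it is a product with $\A^s$ \'etale locally on $\calX$, then
$\e(\calZ) = \bbL^s \e(\calX)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the map of coarse spaces is bijective. In characteristic zero it is
therefore an isomorphism between the reduced strata of suitable
stratifications, which can be chosen invariant. In (2) we may stratify and
assume that $\calX$, hence $\calZ$, is smooth and connected. The fibers are
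contractible, so pullback is an isomorphism of mixed Hodge structures
$H^*(\calX;\QQ) \cong H^*(\calZ;\QQ)$. Poincar\'e duality gives
$H^{i+2s}_c(\calZ;\QQ) \cong H^i_c(\calX;\QQ)(-s)$.
\end{proof}

In particular, splitting does not change Serre characteristics.

\subsection{Plethysm and colors}\label{subsec:colors}

We allow power series in auxiliary variables, called \emph{colors}. Let
$\psi_j$ be the continuous ring endomorphism which is the $j$th Adams
operation on $R$, sends $p_i$ to $p_{ij}$, and raises $q$ and each color to
the $j$th power. If $G$ has no constant term, the \emph{plethysm} $F \circ G$
is obtained from $F$ by substituting $\psi_j(G)$ for each $p_j$. This
operation is associative.

A \emph{graded space} is a disjoint union $\calP = \coprod_w \calP_w$ of
spaces indexed by the monomials $w$ in $q$ and the colors. We put
$\e(\calP) = \sum_w \e(\calP_w)\,w$, and grade products by multiplying
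monomials. Suppose that $\calA_m$ is a graded space with an $\bbS_m$-action
for each $m \geq 0$, and that $\calP_w$ is empty for $w = 1$. The composition
formula (\cite[\S5]{GP}, see also \cite[\S\S4--5]{Getzler}) states that
\begin{equation}\label{eqn:composition}
\e\Big(\coprod_{m \geq 0} [(\calA_m \times \calP^m)/\bbS_m]\Big)
= \Big(\sum_{m \geq 0} \e^{\bbS_m}(\calA_m)\Big) \circ \e(\calP).
\end{equation}
It is a form of the K\"unneth formula, and the grading is simply carried
along: the $m$th term has cohomology
$(H^*_c(\calA_m) \otimes H^*_c(\calP)^{\otimes m})^{\bbS_m}$, and a Schur
functor acts on Euler characteristics as plethysm by the corresponding Schur
function.

Let $X = x_1 + x_2 + \cdots$ be a sum of distinct colors. An
\emph{$X$-colored} quasimap has finitely many unordered markings, each
labelled by one of the $x_i$, with repetitions allowed. We grade it by $q^d$
times the product of its labels. Take for $\calP$ the set of the $x_i$, with
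$x_i$ in grade $x_i$. Then \eqref{eqn:composition} says:
\begin{quote}
if $F$ is the generating function of a collection of $\bbS_n$-invariant loci
of quasimaps, then $F \circ X$ is the Serre characteristic of the
corresponding graded space of $X$-colored quasimaps.
\end{quote}
This is just the expansion of $F$ in monomials. When there are infinitely many
$x_i$, the power sums $\sum_i x_i^j$ are algebraically independent, so
$F \circ X$ determines $F$. We fix such an infinite sum $X$.

\section{Base points as colored markings}\label{sec:basepoints}

\subsection{Hermite normal form}

Let $A = \CC[\![t]\!]$, and let $F_j \subset A^r$ be the span of the first $j$
standard basis vectors $e_1, \ldots, e_j$.

\begin{defn}
A submodule $W \subset A^r$ of finite colength has \emph{type}
$\bk = (k_1,\ldots,k_r) \in \Z_{\geq 0}^r$ if the image of $W \cap F_j$ in
$F_j/F_{j-1} = A$ is the ideal $(t^{k_j})$ for each $j$. Put
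\[
|\bk| = \sum_{i=1}^r k_i, \qquad s(\bk) = \sum_{i=1}^r (r-i)k_i.
\]
\end{defn}

The type does not depend on the choice of the uniformizer $t$. A submodule of
type $\bk$ has colength $|\bk|$, so it contains $t^{|\bk|}A^r$.

\begin{lem}\label{lem:hermite}
In the Grassmannian of subspaces of codimension $|\bk|$ in $(A/t^{|\bk|})^r$,
the submodules of type $\bk$ form a locally closed subvariety isomorphic to
$\A^{s(\bk)}$.
\end{lem}

\begin{proof}
Let $W$ have type $\bk$. By induction on $j$, the monomials $t^a e_i$ with
$i \leq j$ and $0 \leq a < k_i$ are a basis of $F_j/(W \cap F_j)$. Take an
element of $W \cap F_j$ with $j$th coordinate $t^{k_j}$ and reduce it modulo
$W \cap F_{j-1}$. We find that $W$ contains a unique vector of the form
\[
w_j = t^{k_j} e_j + \sum_{i<j} a_{ij}(t)\, e_i,
\qquad a_{ij} \in \CC[t], \quad \deg a_{ij} < k_i.
\]
The $w_j$ generate $W$. Conversely, any such vectors generate a submodule of
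type $\bk$, because their matrix is triangular. The $a_{ij}$ have $s(\bk)$
coefficients in all. We obtain a morphism from $\A^{s(\bk)}$ to the affine
chart of subspaces complementary to the span of the above monomials, whose
image is the locus of type $\bk$. The coefficients of the $a_{ij}$ are among
the standard coordinates of this chart, so the morphism is a closed embedding
into the chart.
\end{proof}

\subsection{Wall-crossing without rational tails}

\begin{prop}\label{prop:basepoints}
For $g \geq 1$ and $\ve \geq 0$, we have
$\sQbar^{\ve,nrt}_g = \B_{r,\ve}\big(\sMbar^{nrt}_g\big)$.
\end{prop}

\begin{proof}
All curves in this proof have genus $g$ and no rational tails. Introduce a
color $u_{\bk}$ for each type with $1 \leq |\bk| \leq M_\ve$, and let
$U = \sum u_{\bk}$.

At a base point $z$ of a quasimap, (S1) identifies the completed stalk of
$f^*\calS$ with $\widehat{\calO}_{C,z}^{\,r}$. The completed stalk of $\calV$
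therefore has a type $\bk$, and $|\bk|$ is the length of $z$. Mark $z$ with
the color $u_{\bk}$. By Lemma \ref{lem:stability}, an $X$-colored $\ve$-stable
quasimap is then the same as
\begin{itemize}
\item an $(X+U)$-colored stable map $f \colon C \to \Gr$, together with
\item a submodule of $\widehat{\calO}_{C,z}^{\,r}$ of type $\bk$ for each
marking $z$ of color $u_{\bk}$.
\end{itemize}

To carry this out in families, let $\calX$ be the space of $(X+U)$-colored
stable maps of a fixed grade $w\prod u_{\bk}^{\beta_{\bk}}$, where $w$ is a
monomial in $q$ and the $x_i$. We take $\calX$ split and reduced. On its
universal curve $\pi \colon \mathcal{C} \to \calX$, let $D$ be the sum of the
markings of the colors $u_{\bk}$, taken with multiplicities $|\bk|$. The
choices of submodules form a locus $\calZ$ in a Grassmann bundle of the vector
bundle $\pi_*(f^*\calS|_D)$. \'Etale locally on $\calX$, we can number the
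markings and choose a coordinate $t$ along each. Lemma \ref{lem:hermite} then
shows that $\calZ$ is locally closed and, with its reduced structure, is
\'etale locally a product with $\A^s$, where $s = \sum \beta_{\bk}\, s(\bk)$.
Hence $\e(\calZ) = \bbL^s\e(\calX)$ by Lemma \ref{lem:serre}(2).

The kernel of the map from $f^*\calS$ to the universal quotient is a family of
$X$-colored quasimaps over $\calZ$, of grade $w\,q^{\sum \beta_{\bk}|\bk|}$.
As $\calX$ runs over all grades, each $X$-colored $\ve$-stable quasimap occurs
exactly once in these families, up to isomorphism. So Lemma \ref{lem:serre}(1)
gives
\[
\sQbar^{\ve,nrt}_g \circ X
= \big(\sMbar^{nrt}_g \circ (X+U)\big)
\Big|_{u_{\bk} = \bbL^{s(\bk)} q^{|\bk|}}.
\]
Each coefficient is a finite sum, even for $\ve = 0$, because $|\bk| \geq 1$
and there are finitely many types of each length. The right side is obtained
from $\sMbar^{nrt}_g$ by the substitution
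\[
p_j \longmapsto \sum_i x_i^j
+ \sum_{1 \leq |\bk| \leq M_\ve} \ \prod_{i=1}^r \big(\bbL^{r-i}q\big)^{jk_i}
= \sum_i x_i^j + \sum_{k=1}^{M_\ve} \qbinom{r+k-1}{k}{\bbL^j} q^{jk},
\]
where we used \eqref{eqn:qbinomial}. By \eqref{eqn:B}, it equals
$\B_{r,\ve}(\sMbar^{nrt}_g) \circ X$.
\end{proof}

\section{Genus-zero tails}\label{sec:tails}

\subsection{Rooted tails}

Let $\calT_{n,d}$ be the space of $\ve$-stable quasimaps of degree $d$ from a
smooth rational curve with $n+1$ markings, the last of which is called the
\emph{root} and is sent to $o$. Put
\[
\sT^{\ve} = \sum_{n,d} \e^{\bbS_n}(\calT_{n,d})\,q^d.
\]
This series has no constant term, since $\calT_{0,0}$ is empty by
\eqref{eqn:stability}.

By (S2), the rule $(P,\tau) \mapsto \gamma(P)\cdot\tau$ is an
$\bbS_n$-equivariant bijective morphism from
$\coprod_\Omega \Omega \times \calT_{n,d}$ to the locus of smooth curves in
$\Qbar^{\ve}_{0,n+1}(\Gr,d)$. Restriction from $\bbS_{n+1}$ to $\bbS_n$ acts
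on Frobenius characteristics as $\partial/\partial p_1$, so
\begin{equation}\label{eqn:T}
\e(\Gr)\, \sT^{\ve} = \frac{\partial \sQ^{\ve}_0}{\partial p_1}.
\end{equation}
The ring $R$ is graded by weight and the lowest term of $\e(\Gr)$ is $1$, so
$\e(\Gr)$ is not a zero divisor. Thus the quotient on the right side of
Theorem \ref{thm:main} is well defined and equals $\sT^\ve$.

\subsection{Cancelling rational tails}

\begin{prop}\label{prop:tails}
For $g \geq 1$ and $\ve \geq 0$, we have
$\sQbar^{\ve}_g \circ (p_1 - \sT^{\ve}) = \sQbar^{\ve,nrt}_g$.
\end{prop}

\begin{proof}
Let $\calK_m$ be the graded space of $X$-colored $\ve$-stable quasimaps of
genus $g$ with $m$ further numbered markings, called \emph{slots}, such that
every rational tail contains a slot. This is an open condition: it says that
no node cuts off a genus-zero subcurve without slots. We take $\calK_m$ split,
and set $\sK = \sum_m \e^{\bbS_m}(\calK_m)$. For $m = 0$ the condition forbids
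rational tails, so
\begin{equation}\label{eqn:K0}
\sK \circ 0 = \e(\calK_0) = \sQbar^{\ve,nrt}_g \circ X.
\end{equation}

Let $Y = y_1 + y_2 + \cdots$ be an infinite sum of new colors. Let $\calT$ be
the graded space obtained from the $\calT_{n,d}$ by $X$-coloring the markings
other than the root, so that $T := \e(\calT) = \sT^{\ve} \circ X$. Put
$\calP = \{y_1,y_2,\ldots\} \sqcup \calT$. We define a morphism of graded
spaces
\[
\coprod_{m \geq 0} [(\calK_m \times \calP^m)/\bbS_m] \longrightarrow
\{\text{$(X+Y)$-colored $\ve$-stable quasimaps of genus $g$}\}.
\]
A slot $z$ which is assigned a color $y_i$ becomes a marking of that color. At
a slot $z$ which is assigned $\tau \in \calT$, we attach
$\gamma(f(z))\cdot\tau$ by its root. The two subsheaves of $\calO^N$ glue,
because at the attaching points both are subbundles with fiber $f(z)$. Gluing
two markings to a node, or cutting a node into two markings, changes neither
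the base points nor the numbers $g_E$, $\nu_E + n_E$ and $d_E$. Both
operations therefore preserve $\ve$-stability.

We claim that this morphism is bijective on isomorphism classes. Call a
rational tail of an $(X+Y)$-colored quasimap \emph{removable} if it has no
marking of a color $y_i$. The removable tails are disjoint. Cut them all off
at once, and declare the attaching points and the $Y$-colored markings to be
slots. Assign to each slot $z$ its color, or the tail cut from it translated
by $\gamma(f(z))^{-1}$. A rational tail of the remaining curve has either lost
a node or was already a rational tail which was not removable. In both cases
it contains a slot. We have thus produced a point of the source, and gluing
returns the given quasimap.

Conversely, start from a point of the source. Each rational tail of its curve
contains a slot, so after gluing it has a $Y$-colored marking or a second
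node. No other component of that curve can become a rational tail. The
removable tails of the glued quasimap are therefore exactly the attached ones,
and cutting returns the original point. This proves the claim.

By Lemma \ref{lem:serre}(1) and \eqref{eqn:composition}, we conclude that
\[
\sQbar^{\ve}_g \circ (X+Y) = \sK \circ (Y+T).
\]
Both sides are power series over $R[\![q,x_1,x_2,\ldots]\!]$ in the
algebraically independent power sums $\psi_j(Y)$. We may substitute
$-\psi_j(T)$ for $\psi_j(Y)$, since every term of $\psi_j(T)$ has total degree
at least $j$ in $q$ and the $x_i$. Using \eqref{eqn:K0}, we get
\[
\big(\sQbar^{\ve}_g \circ (p_1 - \sT^{\ve})\big) \circ X
= \sQbar^{\ve}_g \circ (X - T)
= \sK \circ 0
= \sQbar^{\ve,nrt}_g \circ X. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:T} and Proposition \ref{prop:tails}, the right side is
$\sQbar^{\ve,nrt}_g$. The same two statements, applied with a stability
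parameter greater than $2$, show that the left side is
$\B_{r,\ve}(\sMbar^{nrt}_g)$. These agree by Proposition
\ref{prop:basepoints}.
\end{proof}

\begin{rem}
Give $p_j$ degree $j$ and $q$ degree $2$. By stability, $\calT_{n,d}$ is empty
unless $n \geq 2$ or $d \geq 1$. Each of the three substitutions in Theorem
\ref{thm:main} therefore sends $p_j$ to $p_j$ plus terms of higher degree, and
is an automorphism of $R[\![q,p_1,p_2,\ldots]\!]$. This recovers the
conclusion of \cite{KS} that $\sMbar_g$ and $\sQbar^{\ve}_g$ differ by an
invertible change of variables which is independent of $g \geq 1$.
\end{rem}

\end{document}
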